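\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\mbic}{mbic}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bR}{\mathbb R}
\newcommand{\bdry}{\partial_\infty\Gamma}

\title{A short proof that cocompact domains of discontinuity come from balanced ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stecker showed that the cocompact domains of discontinuity of a $\Delta$--Anosov representation in a flag manifold are, up to lifting and choosing connected components, the ones that Kapovich, Leeb and Porti construct from balanced ideals. We give a short proof which reads the ideal directly from the domain. It rests on the minimality of the limit set and a one--line formula for dynamically related flags. We also deduce Stecker's bijection between balanced ideals and cocompact domains.
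\end{abstract}

\section{Introduction}

Let $G$ be a connected non--compact semi--simple Lie group with finite center, and let $\Gamma$ be a non--elementary word hyperbolic group. An Anosov representation $\rho\colon\Gamma\to G$, in the sense of \cite{Lab,GW}, makes $\Gamma$ act on each flag manifold $\F_\eta=G/P_\eta$. We are interested in the open sets on which this action has a good quotient.

\begin{Def}
An open $\Gamma$--invariant set $\Omega\subset\F_\eta$ on which $\Gamma$ acts properly is a \emph{domain of discontinuity}. If moreover $\Gamma\backslash\Omega$ is compact, we call $\Omega$ \emph{cocompact}.
\end{Def}

Throughout, $\rho$ is $\Delta$--Anosov, that is, Anosov with respect to a minimal parabolic subgroup $B$. Its limit set $\Lambda$ lies in the full flag manifold $\F=G/B$. A flag in $\F$ and a flag in $\F_\eta$ have a relative position in a quotient $W/W_\eta$ of the Weyl group, and a set $I$ of positions defines
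\[
\Omega_I=\{f\in\F_\eta\mid \pos(p,f)\notin I\ \text{for all}\ p\in\Lambda\}.
\]
Following work of Guichard and Wienhard \cite{GW}, Kapovich, Leeb and Porti \cite{KLP} proved that $\Omega_I$ is a cocompact domain of discontinuity when $I$ is a \emph{balanced ideal} (see Section~\ref{sec:prelim}). The purpose of this note is a simpler proof of the converse, which is due to Stecker \cite[Theorems 1.2 and 1.3]{Ste}.

\begin{Thm}\label{thm:lift}
Let $\rho\colon\Gamma\to G$ be $\Delta$--Anosov. For every cocompact domain of discontinuity $\Omega\subset\F_\eta$, there is a balanced ideal $I\subset W$ such that the preimage of $\Omega$ in $\F$ is a union of connected components of $\Omega_I\subset\F$.
\end{Thm}

A bound on the covering dimension of $\bdry$ makes both the lift and the choice of components unnecessary. It involves Stecker's constant $\mbic(G)$, which we recall in Section~\ref{sec:dim}.

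\begin{Thm}\label{thm:bijection}
If in addition $\dim\bdry\le\mbic(G)-2$, then $I\mapsto\Omega_I$ is a bijection from the balanced ideals in $W/W_\eta$ to the non--empty cocompact domains of discontinuity in $\F_\eta$.
\end{Thm}

The proof in \cite{Ste} enlarges $\Omega$ to a maximal domain by Zorn's lemma and classifies the maximal domains. For this it shows that every pair of limit flags is the pair of limits of some sequence in $\Gamma$, using Gromov's density theorem for fixed point pairs. It then finds dynamically related flags by a computation with the Cartan and Iwasawa decompositions and unipotent elements. Finally it applies the properness theorem of \cite{KLP} and a lemma of \cite{ST} on minimal fat ideals.

Our proof of Theorem~\ref{thm:lift} takes none of these steps. It has three ingredients.
\begin{itemize}
\item By minimality, all limit flags see $\Omega$ in the same set $R$ of positions. So one arbitrary divergent sequence can replace the sequences with prescribed limits.
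\item Two transverse flags $p,q$ span an apartment with chambers $\varphi_w(p,q)$, $w\in W$. The dynamical relation we need is just the identity $\gamma\,\varphi_w(z,\gamma^{-1}z')=\varphi_w(\gamma z,z')$. It shows that $R$ and $w_0R$ are disjoint.
\item The ideal is explicit. List $W$ by length, but with $R$ moved to the end, and take those $w$ which come before $w_0w$.
\end{itemize}
The theorem of Kapovich, Leeb and Porti is used only in Theorem~\ref{thm:bijection}, where, as in \cite{Ste}, it says that the map $I\mapsto\Omega_I$ is well defined.

\begin{Rem}
Several pieces of the argument are known. Lemma~\ref{lem:dyn}(ii), Lemma~\ref{lem:disjoint} and their proofs go back to \cite{KLP}. Lemma~\ref{lem:dyn}(i) is \cite[Lemma 3.8]{Ste} with a different proof. The complement of $R$ appears in \cite{Ste}, Lemma~\ref{lem:boundary} is close to \cite[Lemma 3.19]{Ste}, and the dimension count follows \cite[Lemma 3.23]{Ste} and \cite{GW}. The maps $\varphi_w$ are classical (see for instance \cite{BF}), and we use them like the local product structure of hyperbolic dynamics.

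Among later works, \cite{CS} carries the method of \cite{Ste} over to certain symmetric spaces. The closest are the recent papers of Cano, L\'opez-Flores, Seade and Shaw \cite{CLSSa,CLSSb}, whose subject is properness and largest domains rather than cocompactness. They compute the dynamical relation of any divergent sequence in root coordinates, which includes Lemma~\ref{lem:dyn}. They also treat regular groups with minimal limit set, so replacing hyperbolicity by minimality is not new. What we offer is the short route to the two theorems above.
\end{Rem}

\section{Flags and Anosov representations}\label{sec:prelim}

This section collects standard material; see \cite{Kna,BB,KLP}.

Fix a maximal compact subgroup $K$, a Cartan subspace $\fa$, and positive and negative restricted roots $\Sigma^\pm$, with simple roots $\Delta$ and root spaces $\fg_\alpha$. Let $M=Z_K(\fa)$ and $A=\exp\fa$, let $N$ and $N^-$ be the unipotent groups of $\Sigma^+$ and $\Sigma^-$, and let $B=MAN$. The Weyl group is $W=N_K(\fa)/M$, and its longest element $w_0\neq1$ is an involution. We write $[g]$ for $gB\in\F$.

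By the Bruhat decomposition, every pair of flags has the form $(p,f)=([g],[gw])$ for a unique $w\in W$, the \emph{relative position} $\pos(p,f)$. The sets
\[
C_w(p)=\{f\in\F\mid\pos(p,f)=w\}
\]
are cells, and $C_w([1])=N[w]$. In the \emph{Bruhat order}, $v\le w$ means $C_v(p)\subset\overline{C_w(p)}$. Word length is strictly increasing for this order, and $w\mapsto w_0w$ reverses it. Positions can only drop in a limit:
\begin{equation}\label{eq:semi}
p_n\to p,\quad f_n\to f,\quad \pos(p_n,f_n)=w\qquad\Longrightarrow\qquad\pos(p,f)\le w.
\end{equation}
Indeed, $p_n=h_np$ for some $h_n\to1$ in $G$, and then $h_n^{-1}f_n\in C_w(p)$ converges to $f$.

\begin{Def}
A set $I\subset W$ is an \emph{ideal} if $v\le w\in I$ implies $v\in I$. It is \emph{balanced} if, for each $w\in W$, it contains exactly one of $w$ and $w_0w$.
\end{Def}

Two flags are \emph{transverse} if their position is $w_0$. The transverse pairs form an open $G$--orbit in $\F\times\F$. The stabilizer of $([1],[w_0])$ is $MA$, which fixes every $[w]$. So for each $w\in W$ the formula
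\[
\varphi_w([g],[gw_0])=[gw]
\]
defines a continuous $G$--equivariant map from transverse pairs to $\F$. For example, in $\SL(n,\bR)$ two transverse flags split $\bR^n$ into lines $L_1,\dots,L_n$, and $\varphi_w$ adds these up in the order $L_{w(1)},\dots,L_{w(n)}$. The pairs in position $w$ form the orbit of $([1],[w])$, and those in position $w_0w$ form the orbit of $([w_0],[w])$. Hence
\begin{equation}\label{eq:cells}
\begin{aligned}
C_w(p)&=\{\varphi_w(p,z)\mid z\ \text{transverse to}\ p\},\\
C_{w_0w}(p)&=\{\varphi_w(z,p)\mid z\ \text{transverse to}\ p\}.
\end{aligned}
\end{equation}

Now let $P_\eta\supset B$ be the parabolic subgroup of type $\eta\subset\Delta$, let $W_\eta=\langle\Delta\setminus\eta\rangle\subset W$, and let $\pi\colon\F\to\F_\eta$ be the projection. Positions relative to $\F_\eta$ are given by $\pos(p,\pi(f))=\pos(p,f)W_\eta$, and $\pi(C_w(p))$ depends only on $p$ and $wW_\eta$. The balanced ideals in $W/W_\eta$ correspond to the right $W_\eta$--invariant balanced ideals in $W$, and $\pi^{-1}$ matches the associated sets $\Omega_I$. The map $\pi$ is an equivariant fiber bundle with compact fibers. So $\Omega\subset\F_\eta$ is a cocompact domain of discontinuity if and only if $\pi^{-1}(\Omega)$ is one. This lets us work in $\F$.

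Every $g\in G$ can be written as $g=ke^{\mu(g)}k'$ with $k,k'\in K$ and $\mu(g)$ in the closed positive chamber of $\fa$.

\begin{Def}
A representation $\rho\colon\Gamma\to G$ is \emph{$\Delta$--Anosov} if, for some $C,c>0$, we have $\alpha(\mu(\rho(\gamma)))\ge C|\gamma|-c$ for all $\alpha\in\Delta$ and $\gamma\in\Gamma$. Here $|\gamma|$ is the word length.
\end{Def}

We fix such a $\rho$ and abbreviate $\rho(\gamma)f$ to $\gamma f$. Its \emph{limit set} $\Lambda\subset\F$ consists of the accumulation points of the sequences $[k_n]$, where $\rho(\gamma_n)=k_ne^{\mu_n}k_n'$ are Cartan decompositions and the $\gamma_n$ are distinct. The basic fact about Anosov representations is that $\Lambda$ is equivariantly homeomorphic to $\bdry$, and that distinct flags in $\Lambda$ are transverse \cite[Theorem 1.1]{KLP17}, \cite[Theorem 5.3]{GGKW}. A non--elementary hyperbolic group acts minimally on its boundary \cite[Section 8.2]{Gro}, so \emph{every $\Gamma$--orbit in $\Lambda$ is dense in $\Lambda$}.

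Call a sequence $(\gamma_n)$ of distinct elements \emph{contracting with limits $(p^-,p^+)\in\Lambda^2$} if, for both signs,
\[
\gamma_n^{\pm1}z_n\to p^\pm\qquad\text{whenever $z_n\to z$ and $z$ is transverse to $p^\mp$.}
\]
It is well known that \emph{every sequence of distinct elements of $\Gamma$ has a contracting subsequence} \cite{KLP}. To see this, pass to a subsequence with $k_n\to k$ and $k'_n\to k'$, and put $p^+=[k]$ and $p^-=[k'^{-1}w_0]$. If $z$ is transverse to $p^-$, then eventually $k_n'z_n=[u_n]$ for a convergent sequence $u_n\in N^-$. As $\alpha(\mu_n)\to-\infty$ for all $\alpha\in\Sigma^-$, we get $\gamma_nz_n=[k_ne^{\mu_n}u_ne^{-\mu_n}]\to p^+$. Passing to the inverse sequence exchanges $p^+$ and $p^-$, which gives the other sign and shows $p^-\in\Lambda$.

\section{Domains of discontinuity}

We prove Theorem~\ref{thm:lift} in the first three subsections and Theorem~\ref{thm:bijection} in the fourth.

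\subsection{Contracting sequences}

\begin{Lem}\label{lem:dyn}
Let $(\gamma_n)$ be contracting with limits $(p^-,p^+)$, and let $f\in C_{w_0w}(p^-)$.
\begin{enumerate}
\item For every $f'\in C_w(p^+)$ there are flags $f_n\to f$ with $\gamma_nf_n\to f'$.
\item If $f_n\to f$ and $\gamma_nf_n\to f'$, then $\pos(p^+,f')\le w$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:cells}, $f=\varphi_w(z,p^-)$ for some $z$ transverse to $p^-$.

(i) Likewise $f'=\varphi_w(p^+,z')$ with $z'$ transverse to $p^+$. Then $\gamma_n^{-1}z'\to p^-$ and $\gamma_nz\to p^+$. So $f_n=\varphi_w(z,\gamma_n^{-1}z')$ is defined for large $n$, and
\[
f_n\to\varphi_w(z,p^-)=f,\qquad\gamma_nf_n=\varphi_w(\gamma_nz,z')\to\varphi_w(p^+,z')=f'.
\]

(ii) Write $f_n=h_nf$ with $h_n\to1$ in $G$. Then $\gamma_nh_nz\to p^+$ and $\pos(\gamma_nh_nz,\gamma_nf_n)=\pos(z,f)=w$. Apply \eqref{eq:semi}.
\end{proof}

\subsection{The positions of a domain}

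For $\Omega\subset\F$ define
\[
R(\Omega)=\{\pos(p,f)\mid p\in\Lambda,\ f\in\Omega\}\subset W.
\]

\begin{Lem}\label{lem:positions}
Let $\Omega\subset\F$ be a domain of discontinuity and $w\in R(\Omega)$. Then
\begin{enumerate}
\item $C_w(p)$ meets $\Omega$ for every $p\in\Lambda$,
\item $v\in R(\Omega)$ for every $v\ge w$,
\item $w_0w\notin R(\Omega)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $U$ be the set of $p\in\F$ for which $C_w(p)$ meets $\Omega$. It is open, because $f\in C_w(p)\cap\Omega$ implies $hf\in C_w(hp)\cap\Omega$ for all $h\in G$ near $1$. It is also $\Gamma$--invariant and meets $\Lambda$. By minimality it contains $\Lambda$.

(ii) For $p\in\Lambda$, the open set $\Omega$ meets $C_w(p)\subset\overline{C_v(p)}$, so it meets $C_v(p)$.

(iii) Take any contracting sequence $(\gamma_n)$, with limits $(p^-,p^+)$. If $w_0w\in R(\Omega)$, then (i) provides $f\in C_{w_0w}(p^-)\cap\Omega$ and $f'\in C_w(p^+)\cap\Omega$. By Lemma~\ref{lem:dyn}(i) there are $f_n\to f$ with $\gamma_nf_n\to f'$. This contradicts properness on $\Omega$.
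\end{proof}

\subsection{Cocompactness}

\begin{Lem}\label{lem:boundary}
Let $\Omega\subset\F$ be a cocompact domain of discontinuity and $f\in\overline\Omega\setminus\Omega$. Then $\pos(p,f)\in w_0R(\Omega)$ for some $p\in\Lambda$.
\end{Lem}

\begin{proof}
Choose $f_n\in\Omega$ converging to $f$. By cocompactness, after passing to a subsequence, $\gamma_nf_n\to f'\in\Omega$ for some $\gamma_n\in\Gamma$. No element occurs infinitely often among the $\gamma_n$, since it would map $f\notin\Omega$ to $f'$. So we may assume that $(\gamma_n)$ is contracting, with limits $(p^-,p^+)$. Write $\pos(p^-,f)=w_0w$. Lemma~\ref{lem:dyn}(ii) gives $w\ge\pos(p^+,f')\in R(\Omega)$, so $w\in R(\Omega)$ by Lemma~\ref{lem:positions}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Replacing $\Omega$ by its preimage, we may assume $\Omega\subset\F$. Put $R=R(\Omega)$. Define a total order $\prec$ on $W$ by listing first $W\setminus R$ and then $R$, each by non--decreasing length. By Lemma~\ref{lem:positions}(ii), $v\le w$ implies $v\preceq w$. Let
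\[
I=\{w\in W\mid w\prec w_0w\}.
\]
This set is balanced because $w\neq w_0w$. It is an ideal because $v\le w\in I$ implies $v\preceq w\prec w_0w\preceq w_0v$.

If $w\in R$, then $w_0w\notin R$ by Lemma~\ref{lem:positions}(iii), so $w_0w\prec w$. Therefore $R\cap I=\varnothing$ and $w_0R\subset I$. The first relation says that $\Omega\subset\Omega_I$. The second, with Lemma~\ref{lem:boundary}, says that $\overline\Omega\setminus\Omega$ is disjoint from $\Omega_I$. So $\Omega$ is open and closed in $\Omega_I$, and hence a union of connected components.
\end{proof}

\begin{Rem}
We used only minimality and the existence of contracting subsequences with limits in $\Lambda$. Theorem~\ref{thm:lift} therefore holds for every infinite discrete subgroup that acts minimally on its limit set and on which $\alpha\circ\mu\to\infty$ for all $\alpha\in\Delta$.

The assumption that $\Gamma$ is non--elementary, made in \cite[Section 3.2]{Ste}, cannot be dropped. The cyclic group generated by $\mathrm{diag}(2,1,1/2)$ acts properly and cocompactly on $\{x_1\neq0\}\setminus\{\bR e_1\}\subset\bR\mathrm P^2$. The preimage of this set contains the flag $\langle e_1+e_2\rangle\subset\langle e_1,e_2\rangle$. Its position relative to the attracting flag has length one, and so lies in the only balanced ideal of $W=S_3$.
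\end{Rem}

\subsection{Dimensions}\label{sec:dim}

The cell $C_w(p)$ has dimension $d(w)=\sum_{\alpha\in\Sigma^+\cap w\Sigma^-}\dim\fg_\alpha$, and $d(w)+d(w_0w)=\dim\F$.

\begin{Def}[{\cite[Definition 3.21]{Ste}}]
$\mbic(G)=\min\{d(v)\mid v\in W,\ v\not\le w_0v\}$.
\end{Def}

We quote three theorems on the dimension of separable metric spaces from \cite{HW}.
\begin{enumerate}[label=(D\arabic*)]
\item A countable union of closed sets of dimension at most $d$ has dimension at most $d$ (Theorem III 2).
\item If the fibers of a closed continuous map $Z\to Y$ have dimension at most $d$, then $\dim Z\le\dim Y+d$ (Theorem VI 7).
\item In a connected $m$--manifold, a set of dimension at most $m-2$ has dense and connected complement (Theorem IV 1 and Corollary 1 to Theorem IV 4).
\end{enumerate}

\begin{Lem}\label{lem:disjoint}
Let $I\subset W$ be a balanced ideal and $f\in\F$. Then $\pos(p,f)\in I$ for at most one $p\in\Lambda$.
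\end{Lem}

\begin{proof}
Let $p\ne q$ be in $\Lambda$, with $w=\pos(p,f)\in I$. As $p$ and $q$ are transverse, we can move them to $p=[1]$ and $q=[w_0]$. Then $f=[uw]$ with $u\in N$. For $H$ in the open positive chamber, $e^{-nH}$ fixes $q$ and $e^{-nH}f=[e^{-nH}ue^{nH}w]\to[w]$. By \eqref{eq:semi}, $\pos(q,f)\ge\pos(q,[w])=w_0w$. Since $w_0w\notin I$, also $\pos(q,f)\notin I$.
\end{proof}

\begin{Lem}\label{lem:connected}
If $I\subset W$ is a balanced ideal and $\dim\bdry\le\mbic(G)-2$, then $\Omega_I$ is dense and connected.
\end{Lem}

\begin{proof}
The set $Z=\{(p,f)\in\Lambda\times\F\mid\pos(p,f)\in I\}$ is compact by \eqref{eq:semi}. By Lemma~\ref{lem:disjoint}, the second projection is a homeomorphism from $Z$ to $\F\setminus\Omega_I$. The fibers of the first projection are unions of the cells $C_w(p)$ with $w\in I$. For such $w$ we have $w_0w\not\le w$, so $d(w_0w)\ge\mbic(G)$ and $d(w)\le\dim\F-\mbic(G)$. Each cell is a countable union of compact balls, so (D1) and (D2) give
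\[
\dim Z\le\dim\Lambda+\dim\F-\mbic(G)\le\dim\F-2.
\]
Now apply (D3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Let $I\subset W$ be a balanced ideal. The theorem of Kapovich, Leeb and Porti \cite[Theorem 1.10 in the arXiv version]{KLP} states that $\Omega_I\subset\F$ is a cocompact domain of discontinuity. By Lemma~\ref{lem:connected} it is dense, and in particular non--empty. Applied to right $W_\eta$--invariant ideals, this shows that our map is well defined.

We claim that every balanced ideal $I\subset W$ satisfies
\begin{equation}\label{eq:recover}
I=w_0R(\Omega_I).
\end{equation}
By definition $R(\Omega_I)$ avoids $I$, so $w_0R(\Omega_I)\subset I$. Conversely, let $w\in I$, and pick $p\in\Lambda$ and $f\in C_w(p)$. Then $f\notin\Omega_I$, while $f\in\overline{\Omega_I}$ by density. Lemma~\ref{lem:boundary} gives $q\in\Lambda$ with $\pos(q,f)\in w_0R(\Omega_I)\subset I$. Lemma~\ref{lem:disjoint} forces $q=p$, so $w\in w_0R(\Omega_I)$. This proves \eqref{eq:recover}, and with it injectivity.

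For surjectivity, let $\Omega\subset\F_\eta$ be a non--empty cocompact domain of discontinuity. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:connected}, $\pi^{-1}(\Omega)=\Omega_I$ for a balanced ideal $I\subset W$. Whether $C_w(p)$ meets $\pi^{-1}(\Omega)$ depends only on $wW_\eta$. So $R(\Omega_I)$ is right $W_\eta$--invariant, and by \eqref{eq:recover} so is $I$. Hence $I$ descends to a balanced ideal in $W/W_\eta$, whose domain is $\Omega$.
\end{proof}

\end{document}
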